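# Polynomial Hamiltonians for the Painlevé equations: normal forms and minimal degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study polynomial Hamiltonian systems that are birationally equivalent to a Painlevé equation, in all degrees and with no assumption on the Newton polygon. Such Hamiltonians correspond to affine planes in Okamoto's space of initial conditions. Using the rulings of this space, we reduce each of them to a normal form of minimal degree under time-dependent polynomial canonical transformations. We determine exactly which normal forms occur for each equation. The minimal degree is $4$ or a multiple of $3$, $5$ or $7$, subject to explicit arithmetic conditions, and it is unbounded for Painlevé II, III-6, IV, V and VI. Except for Painlevé VI, every case is realised by a system whose solutions are all meromorphic in the plane. This extends and corrects the list of Dell'Atti and Kecker, which contains only the degrees $3$, $4$, $5$ and $7$.

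## 1 Introduction

The only movable singularities of the Painlevé transcendents are poles. After the substitution $t=e^z$ where necessary, the solutions of the first five equations are meromorphic in the whole plane. Each equation can be written in many ways as a non-autonomous Hamiltonian system

$$
\frac{dx}{dz}=\frac{\partial H}{\partial y},\qquad \frac{dy}{dz}=-\frac{\partial H}{\partial x},\tag{1.1}
$$

and it is natural to ask for all the ways in which $H$ is a polynomial in $x,y$. The standard Hamiltonians, with $(x,y)=(q,p)$, are as follows [5]:

$$
\begin{aligned}
H_{\rm I}&=\tfrac12p^2-2q^3-tq, & H_{\text{III-6}}&=q^2p(p-1)+\beta qp+tp-\alpha q,\\
H_{\rm II}&=\tfrac12p^2-(q^2+\tfrac t2)p-\alpha q, & H_{\text{III-7}}&=q^2p^2+\alpha qp+tp+q,\\
H_{\rm IV}&=qp(p-q-t)-\alpha q-\beta p, & H_{\text{III-8}}&=q^2p^2+qp+q+t/q,
\end{aligned}
$$

$$
\begin{aligned}
H_{\rm V}&=q(q-1)p(p+t)-(\beta+\gamma)qp+\beta p+\alpha tq,\\
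(t-1)H_{\rm VI}&=q(q-1)(q-t)p^2-\big[\beta(q-1)(q-t)+\gamma q(q-t)+\varepsilon q(q-1)\big]p+\alpha q.
\end{aligned}
$$

Here $t=z$ for I, II and IV, and $t=e^z$ otherwise.

Okamoto [2] constructed the spaces of initial conditions of these systems, and Sakai [3] classified them by surface type. Takano and his collaborators [6, 7] covered them by canonical charts in which the Hamiltonians remain polynomial. A septic Hamiltonian for Painlevé VI appears in [8, 9], and Newton polygons are used to compare Hamiltonians in [10].

The closest earlier work is that of Dell'Atti and Kecker [1]. They select the Newton polygons with one interior lattice point and obtain twelve Hamiltonians, of degrees $3$, $4$, $5$ and $7$. They conclude that no other degree occurs. One can raise the degree artificially by a substitution $y\mapsto y+x^n$, so the meaningful question concerns the least degree under polynomial changes of variables. We answer this question for every Painlevé equation.

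Let $K$ be the algebraic closure of the field of meromorphic functions on a disc in the $z$-plane. We use the following terms for $H\in K[x,y]$.

- $H$ is *of type $J$* if a birational canonical transformation with coefficients in $K$ takes (1.1) to the system of $H_J$. A change of independent variable only multiplies $H$ by a function of $z$, so it can be ignored.
- Two Hamiltonians are *polynomially equivalent* if their systems are related by a canonical automorphism of $K[x,y]$. The *minimal degree* of $H$ is the least degree in its equivalence class.
- $H$ has the *corner* $x^ay^b$ if this monomial occurs in $H$ and every monomial $x^iy^j$ of $H$ has $i\le a$ and $j\le b$.

We also need three sets of positive integers:

$$
\begin{aligned}
\mathcal P_3&=\{\text{products of positive integers}\equiv2 \bmod 3\},\\
\mathcal P_4&=\{\text{products of positive integers}\equiv3 \bmod 4\},\\
\mathcal P_{12}&=\{1\}\cup\{\text{integers with a prime factor}\not\equiv1 \bmod 12\}.
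\end{aligned}
$$

The empty product $1$ belongs to $\mathcal P_3$ and $\mathcal P_4$.

**Theorem 1.1.** *Fix $J$ and any values of the parameters.*

1. *Every Hamiltonian of type $J$ is polynomially equivalent to a cubic, to one with corner $x^2y^2$, or to one with corner $x^{Nl}y^{(N+1)l}$, where $N\in\{1,2,3\}$ and $Nl\ge2$. The minimal degrees are $3$, $4$ and $(2N+1)l$ respectively.*
2. *The cases that occur are exactly those in the table below.*
3. *For $J\ne{\rm VI}$, each case is realised by a Hamiltonian with entire coefficients whose solutions are all meromorphic in $\mathbb C$.*

| $J$ | cubic | $x^2y^2$ | $x^ly^{2l}$ | $x^{2l}y^{3l}$ | $x^{3l}y^{4l}$ |
|---|---|---|---|---|---|
| I | yes | – | – | – | – |
| II | yes | – | $l\ge2,\ 4\nmid l$ | – | – |
| III-6 | – | yes | $l$ even | – | – |
| III-7 | – | yes | – | – | – |
| III-8 | – | – | – | – | – |
| IV | yes | – | $l\ge2$ | $l\in\mathcal P_3$ | – |
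| V | – | yes | $l\ge2$ | $l\in\mathcal P_{12}$ | $l\in\mathcal P_4$ |
| VI | – | – | $l\ge2$ | $l\in\mathcal P_{12}$ | $l\in\mathcal P_4$ |

The Hamiltonians of [1] fall under the first two columns and the cases $l=1$. Even among these cases, the septic Hamiltonian for Painlevé V is missing from [1]. The empty row for III-8 was expected: it is asserted in [1] and agrees with the classification of Saito and Takebe recalled in [4].

The theorem concerns systems equivalent to a Painlevé equation, as are all those listed in [1]. It does not treat classically integrable systems, such as linear ones, which can also have meromorphic solutions.

### Overview of the article

In Section 2 we identify polynomial Hamiltonians with affine planes in the space of initial conditions. In Section 3 we study the pencil of lines $y=\text{const}$ in such a plane. If $\deg_xH\ge3$, this pencil has at most two special fibres, and this leads to the normal forms. In Section 4 we derive and solve a recursion for the possible degrees. Section 5 treats meromorphic solutions and gives explicit systems.

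Changing the boundary of a surface along a ruling is a standard technique in affine geometry, going back to Danilov and Gizatullin; see [11]. Our descent is also analogous to the Katz–Arinkin algorithm for connections [12]. We use no results from either theory.

## 2 Painlevé Hamiltonian systems and affine charts

### 2.1 Surface type

Put $F=K(q,p)$ and $\omega=dq\wedge dp$. Let $\delta$ be the derivation of $F$ that extends $d/dz$ according to the system of $H_J$. It preserves $\omega$.

We use the following facts from the construction of the space of initial conditions [2–5]. There is a smooth projective rational surface $S$, defined over $\mathbb C(t)$ and regarded over $K$, with function field $F$ and these properties.

- The divisor of $\omega$ is $-D$, where $D=\sum m_iD_i$ is a normal crossing configuration of $(-2)$-curves. It forms an extended Dynkin diagram with the usual marks $m_i$.
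- The diagram is $E_8^{(1)},E_7^{(1)},E_6^{(1)}$ for I, II, IV. It is $D_4^{(1)},D_5^{(1)}$ for VI, V, and $D_n^{(1)}$ for III-$n$.
- The derivation $\delta$ is regular on $M=S\setminus D$.
- The curve $p=\infty$ is a component of $D$.

By a *divisor* $w$ we mean a curve on a smooth birational model of $S$, identified with its valuation. Put

$$
A(w)=1+\operatorname{ord}_w\omega,\qquad d(w)=\text{the order along }w\text{ of the pull-back of }D.
$$

Then $A+d$ is the log discrepancy over $S$. Thus $A+d\ge1$, with equality exactly for the curves on $S$. The curves of $M$ are the divisors with $A=1$ and $d=0$. When we blow up a crossing of two curves in the total transform of $D$, both $A$ and $d$ add.

### 2.2 Poles of the vector field

Let $(\tau,\sigma)$ be coordinates at a general point of $w=\{\tau=0\}$. The *pole order* of a form $g_1\,d\tau/\tau+g_2\,d\sigma$ along $w$ is $\max(-w(g_1),-w(g_2))$.

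An extension $\partial$ of $d/dz$ to $F$ is *adapted* to $w$ if $w(\partial f)\ge w(f)$ for all $f$. The extension that kills $\tau$ and $\sigma$ is an example. For any extension $\partial$, the difference $\delta-\partial$ is a vector field over $K$, and we put $\eta_\partial=\iota_{\delta-\partial}\,\omega$.

The next lemma makes precise the behaviour along $D$ studied in [4].

**Lemma 2.1.** *If $d(w)>0$ and $\partial$ is adapted to $w$, then $\eta_\partial$ has pole order exactly $d(w)$ along $w$.*

*Proof.* At $P\in D$ choose coordinates with $\omega=g\,u^{-a}v^{-b}\,du\wedge dv$, where $g$ is a unit, $a\ge1$ and $b\ge0$. Let $\partial_P$ be the extension that kills $u,v$, and put $\eta_P=\eta_{\partial_P}$. If $P$ lies in the centre of $w$, then

$$
\eta_P-\eta_\partial=g\,u^{1-a}v^{1-b}\Big(\frac{\partial u}{u}\frac{dv}{v}-\frac{\partial v}{v}\frac{du}{u}\Big)\tag{2.1}
$$

has pole order less than $d(w)$. It therefore suffices to treat $\eta_P$.

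Let $\pi_i$ be the maximum of $m_i-1$ and the pole order of $\eta_P$ along $D_i$. By (2.1), it does not depend on $P\in D_i$. Put $\Pi=\sum\pi_iD_i$ and $I=\{i:\pi_i\ge m_i\}$. Near $P$, the form $\eta_P$ is a section of $\Omega^1(\log D)\otimes\mathcal O(\Pi)$.

Since $\delta$ preserves $\omega$, we have $d\eta_P=-(\partial_Pg/g)\,\omega$. For $i\in I$, the leading part of $\eta_P$ along $D_i=\{u=0\}$ is therefore closed. So it equals $d(u^{-\pi_i}\varphi(v))$ with $\varphi\ne0$. The residues of the $\eta_P$ along $D_i$ then glue to a non-zero section of $\mathcal O(\Pi)|_{D_i}$, which gives $\Pi\cdot D_i\ge0$.

Write $\Pi=D+R-\sum_{j\notin I}D_j$, with $R\ge0$ supported on the components in $I$. Then

$$
R\cdot D_i\ \ge\ \sum_{j\notin I}D_j\cdot D_i\ \ge\ 0\qquad(i\in I),
$$

so $R^2\ge0$. The intersection form on the $D_i$ is negative semi-definite, with radical spanned by $D$. Hence $R$ is a multiple of $D$, and no component outside $I$ meets a component in $I$.

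The component $p=\infty$ has mark $2$. The extension that kills $q,p$ gives $\eta=dH_J$, which has pole order $2$ there. So this component belongs to $I$ and does not occur in $R$. It follows that $I$ contains all components and $\Pi=D$. This proves the lemma for $w=D_i$.

The residues are now non-zero sections of bundles of degree $0$, so they vanish nowhere. In view of the form of the leading part,

$$
\eta_P=u^{-a}v^{-b}\Big(g_1\frac{du}u+g_2\frac{dv}v\Big),\qquad (g_1,g_2)(P)=c\,(a,b),\quad c\ne0.
$$

If $w$ is centred at $P$, the bracket has residue $c\,(a\,w(u)+b\,w(v))\ne0$ along $w$. ∎

### 2.3 Charts and Newton polygons

A *chart* is an open subset of $M$ isomorphic to the affine plane. On a chart, $\omega$ has no zeros or poles, so we may scale the coordinates to get $\omega=\pm dx\wedge dy$. The sign only changes the sign of $H$, and we ignore it. We also write $(x,y)$ for the chart with these coordinates.

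**Proposition 2.2.** *The Hamiltonians of type $J$ are exactly those that express $\delta$ in the coordinates of a chart. Polynomial equivalence corresponds to a change of coordinates on the same chart.*

*Proof.* On a chart, let $\partial$ kill $x,y$. Then $\delta-\partial$ is a polynomial vector field preserving $\omega$, so it has a polynomial Hamiltonian.

Conversely, let $H$ be of type $J$, and let $w$ be a curve in its $(x,y)$-plane. Then $A(w)=1$. Both $\delta$ and any adapted $\partial$ are regular along $w$, so $\eta_\partial$ is regular there. By Lemma 2.1, $d(w)=0$. Thus every curve of the plane is a curve of $M$.

No curve of $S$ is contracted to a point of the plane, since such a divisor would have $A\ge2$. The birational map from the plane to $S$ is therefore a morphism. It contracts no curve, so it is an open immersion, and its image avoids $D$. ∎

The last paragraph gives a criterion that we use again: birational canonical coordinates form a chart if every curve of their plane is a curve of $M$.

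For coprime integers $i,j$, let $w_{i,j}$ be the monomial divisor along which $x$ and $y$ have poles of orders $i$ and $j$. It has $A=-i-j$, and the extension that kills $x,y$ is adapted to it. Lemma 2.1 gives

$$
\text{the degree of }H\text{ with weights }(i,j)\ =\ d(w_{i,j})\qquad\text{for }i+j\ge0.\tag{2.2}
$$

Since $A+d\ge1$, every Hamiltonian of type $J$ has $\deg H\ge3$, $\deg_xH\ge2$ and $\deg_yH\ge2$.

**Lemma 2.3.** *Let $H$ have the corner $x^ay^b$ with $a,b\ge2$.*

1. *Its minimal degree is $a+b$.*
2. *There is no curve of $M$ on which both $x$ and $y$ have poles.*
3. *In the coordinates $(x+g(y),y)$, with $\deg g=j\ge0$, the Hamiltonian has degree $b+aj$ in $y$.*

*Proof.* (1) In other coordinates, with Hamiltonian $\tilde H$, let $x,y$ have degrees $i,j\ge1$. Then $\delta x=H_y$ has degree $ai+(b-1)j$. This degree is also at most $i+\deg\tilde H-2$. Hence $\deg\tilde H\ge a+b$.

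(2) If $x,y$ had poles of orders $i,j\ge1$, then $\delta x$ would have a pole of order $ai+(b-1)j>i+1$. This is impossible for a regular derivation.

(3) For $j=0$ the degree stays $b$. For $j\ge1$, substitution produces the power $y^{b+aj}$, and the time dependence of $g$ only adds a polynomial in $y$ of degree at most $j+1$. ∎

## 3 Rulings and normal forms

### 3.1 Special fibres

Let $(x,y)$ be a chart. We call the pencil $y=\text{const}$ a *ruling*, and we call $y=\infty$ the *deleted fibre* of the chart. The divisor $s=w_{1,0}$ has $A(s)=-1$. The *degree* of the ruling is

$$
k=k(y)=d(s)=\deg_xH\ge2.
$$

If $k=2$, then $s$ is a component of $D$, and we put $X=S$. If $k\ge3$, let $X\to S$ be the shortest sequence of blow-ups that produces $s$. Let $B=X\setminus M$. This divisor is connected, and its components other than $s$ have self-intersection at most $-2$. For $k\ge3$ we have $s^2=-1$, and $s$ meets at most two other components of $B$.

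Apart from $s$, every divisor on which $y$ is non-constant is a curve of the chart. Hence $y\colon X\to\mathbb P^1$ is a morphism with section $s$, and the rest of $B$ lies in fibres. The pull-back $D_X$ of $D$ has degree $k$ on a fibre and degree $0$ on each component of $B$. So every fibre contains a curve of $M$.

Let $E_c$ be the component of the fibre $y=c$ that meets $s$. We call $m_c=1-A(E_c)$ the *order* of the fibre. The fibre is a tree, obtained from $E_c$ by blow-ups away from $s$.

If $A(E_c)\ge1$, any other components have $A\ge2$ and lie in $B$. Then $E_c$ is the curve of $M$ in the fibre, and connectedness of $B$ excludes other components. So there are two kinds of fibres:

- *ordinary* fibres, which are irreducible and have $m_c=0$;
- *special* fibres, which have $m_c\ge1$ and $E_c\subset B$.

Adjunction on $s$ gives $\sum m_c=2-s^2$, and we also have $D_X\cdot s=0$. The orders of the special fibres, which we call the *pattern* of the ruling, therefore satisfy

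$$
\begin{aligned}
k=2:&\quad \textstyle\sum m_c=4,\quad d(E_c)=m_c;\\
k\ge3:&\quad \text{the pattern is }(3)\text{ or }(1,2),\quad \textstyle\sum d(E_c)=k.
\end{aligned}\tag{3.1}
$$

A curve of $M$ is *simple* if it has multiplicity one in its fibre. A divisor of multiplicity one in the fibre $y=c$ is monomial in $y-c$ and $x-r(y)$, for some Laurent polynomial $r$ in $y-c$. It has $A=1$ exactly when $x-r(y)$ restricts to a coordinate on it.

Consequently, *we obtain a chart by deleting any one fibre and choosing a simple curve in every other special fibre*. Indeed, move the deleted fibre to infinity by a canonical Möbius change of $y$, and subtract the finitely many polar parts $r$ from $x$. The criterion of Section 2.3 then applies.

### 3.2 Clusters

Let $\tau$ be $y-c$ or $1/y$, and let $(\xi,\tau)$ be birational canonical coordinates. Consider the curves of $M$ on which $\tau$ vanishes and $\tau\xi$ is regular. If there are any, they form a *cluster*, and their number is its *width*.

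Up to sign, $\xi$ is unique modulo rational functions of $\tau$. Two clusters of a ruling are therefore equal or disjoint. Every simple curve lies in a cluster. Put

$$
\Gamma(x,y)=\{\text{curves of }M\text{ on which }y\text{ has a pole and }xy\text{ is regular}\}.
$$

The clusters in the deleted fibre are the non-empty sets $\Gamma(x-g(y),y)$, with $g$ a polynomial. The definitions give directly

$$
\Gamma(x,y+g(x))=\Gamma(x,y),\tag{3.2}
$$

$$
\text{the cluster of the ruling }x\text{ containing the line }\{x=0\}\text{ is }\ \big\{\{x=0\}\big\}\cup\Gamma(x,y).\tag{3.3}
$$

**Lemma 3.1.** *Every cluster contains a simple curve. In a fibre of order at most $1$, the curves of $M$ form a single cluster. Its width $N$ is $1$ if $m_c=0$. If $m_c=1$, then $N\ge2$ and $k=N\,d(E_c)$.*

*Proof.* Only special fibres need an argument. Put $u=\tau\xi$, and let $E$ be the line $\tau=0$ in the $(u,\tau)$-plane, where $\omega=\pm du\wedge d\tau/\tau$. The divisors with $A=1$ over a given point of $E$ form a sequence $L_1,L_2,\dots$. Here $L_1$ comes from blowing up the point, and $L_{j+1}$ from blowing up $L_j\cap E$. The multiplicity of $L_j$ in the fibre is $j$.

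Suppose that $L_j$ is a curve of $M$. It is centred on $E_c\setminus s$, so $\tau^{m_c}\xi$ is a coordinate on $E_c$. The blow-ups leading from $E_c$ to $L_j$ therefore reach $E$ after $m_c-1$ steps and then produce $L_1,\dots,L_j$. In the fibre, $L_j$ separates $L_1,\dots,L_{j-1}$ from $s$. Since $B$ is connected, these are curves of $M$ as well. In particular, $L_1$ is a simple curve of the cluster.

If $m_c=1$, we may take $E=E_c$. A component with $A\ge2$ would lead, through the later blow-ups, to a $(-1)$-curve with $A\ge2$. Such a curve can belong neither to $B$ nor to $M$. So the components other than $E$ are curves $L_j$ over finitely many points. The last one over each point is a $(-1)$-curve, hence a curve of $M$, and then so are the others.

If there are $N$ such curves in total, then $E^2=-N$. Thus $N\ge2$ and $0=D_X\cdot E=k-N\,d(E)$. ∎

### 3.3 Rulings of degree two

Let $k=2$. By adjunction, a component of a reducible fibre is either a $(-1)$-curve that meets $D$ once, or a $(-2)$-curve that lies in $D$ or is disjoint from it. In building such a fibre, no point of a $(-2)$-curve can be blown up. This leaves two shapes.

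- A chain $(-1,-2,\dots,-2,-1)$ of curves of multiplicity one.
- A fork: a chain $(-1,-2,\dots,-2)$ of curves of multiplicity two, whose last member meets two $(-2)$-curves of multiplicity one.

If $m_c=1$, the fibre meets $D$ only in $E_c$ and carries one cluster, of width $2$.

If $m_c\ge2$, the $(-2)$-curves of the fibre form the branch of $D$ attached to $s$ at $E_c$. In a chain, both ends of this branch have mark $1$. The two $(-1)$-curves are simple, and they lie in different clusters, since otherwise a single curve $E$ would join them and $m_c$ would be $1$. In a fork, $E_c$ is one of the two short ends, and there is no simple curve. We call such a fork *ramified* and put a bar over its order.

We now remove each node of mark $2$ from the extended Dynkin diagrams, and keep the cases in which all branches have the permitted shapes. The possible patterns are:

| I | II | III-6 | III-7 | III-8 | IV | V | VI |
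|---|---|---|---|---|---|---|---|
| $(\bar4)$ | $(4)$, $(1,\bar3)$ | $(2,2)$, $(1,1,\bar2)$ | $(2,\bar2)$ | $(\bar2,\bar2)$ | $(1,3)$ | $(1,1,2)$ | $(1,1,1,1)$ |

We refer to this as the *quadratic table*. In any chart, a ramified fibre must be the deleted one.

**Remark.** These ten patterns match the ten families of rank two connections of van der Put and Saito [13].

### 3.4 Normal forms

Let $(x,y)$ be a chart, and put $k=k(y)$, $m=m_\infty$ and $e=d(E_\infty)$.

If $m\ge1$, a shift $x\mapsto x-g(y)$ with polynomial $g$ makes $E_\infty=w_{m-2,1}$. Blowing up $s\cap E_\infty$ gives $w_{m-1,1}$, with $d=k+e$. By (2.2), the monomials $x^iy^j$ of $H$ satisfy

$$
i\le k,\qquad (m-2)i+j\le e,
$$

and one of them gives equality in both.

If $m=0$, blowing up $s\cap E_\infty$ gives a divisor with $A=0$ and $d=k$. After a shift it is $w_{-1,1}$, and we argue as for $m=1$ with $e=k$.

With $x$ normalised in this way, (3.1) and Lemma 3.1 leave five cases.

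**(a)** $m\le1$. The curves of $M$ in the deleted fibre form the cluster $\Gamma(x,y)$. If its width is $N$, then $k=Nl$ for an integer $l$, and $H$ has the corner $x^{Nl}y^{(N+1)l}$. We say that a chart with this corner has *class* $(N,l)$.

**(b)** $m=2$ and $k\ge3$. Then $H$ has the corner $x^ky^e$, with $2\le e<k$.

**(c)** $m=2$ and $k=2$. Then $H$ has the corner $x^2y^2$.

**(d)** $m\ge3$ and $k=2$. If $m=3$, then $H$ is cubic and contains $x^2y$. If $m=4$, its part of top weight is $c_0x^2+c_1xy^2+c_2y^4$ with $c_0\ne0$. A further shift of $x$ by a multiple of $y^2$ removes $y^4$ and leaves a cubic.

**(e)** $m=3$ and $k\ge3$. Then $H$ has total degree $k$. Any linear factor of its leading form defines a ruling of the same chart with degree less than $k$.

**Lemma 3.2.** *A chart with corner $x^ay^b$, where $2\le a<b$, has some class $(N,l)$. The deleted fibre of $y$ has order at most $1$ and width $N$. The ruling $x$ has pattern $(1,2)$. Its deleted fibre has order $2$, and its fibre of order $1$ has width $N+1$.*

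*Proof.* The coefficient of $x^k$ in $H$ is unchanged by shifts. Its degree exceeds $k$ only in case (a), and it lies strictly between $0$ and $k\ge3$ only in case (b). So the ruling $y$ is in case (a), which gives $(a,b)=(Nl,(N+1)l)$, and the ruling $x$ is in case (b). By (3.1), the fibre of order $1$ of $x$ has $d(E_c)=b-a=l$. Its width is $b/l=N+1$ by Lemma 3.1. ∎

Given any chart, choose coordinates for which $k(y)$ is least. This excludes case (e). By Lemma 3.2, case (b) becomes case (a) when $x$ and $y$ are interchanged. Together with Lemma 2.3, this proves Theorem 1.1(1), except for the bound $N\le3$.

By the quadratic table, case (d) occurs only for I, II and IV, and case (c) only for III-6, III-7 and V. The standard Hamiltonians realise all of these. This proves the first two columns of the table in Theorem 1.1.

## 4 Hamiltonian systems of higher degree

It remains to decide which classes $(N,l)$ occur. For a chart of class $(N,l)$, define its *reserve* by

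$$
r=\max_{c\in K}|\Gamma(y-c,x)|.
$$

By Lemma 2.3(2), every cluster in the fibre $x=\infty$ has the form $\Gamma(y-c,x)$. So $r$ is the largest width in that fibre, or $0$ if it contains no cluster. By (3.3), $r+1$ is also the largest width of a cluster of the ruling $y$ that contains a line $\{y=c\}$ of the chart.

Put $\nu=2$ for IV, $\nu=3$ for V and VI, and $\nu=0$ otherwise. For $n\ge1$ define

$$
\Lambda_n=\{k(f):\ (h,f)\text{ is a chart with }|\Gamma(h,f)|\ge n\},
$$

with the element $1$ adjoined when $n\le\nu$. These sets decrease as $n$ increases.

### 4.1 Changing the deleted fibre

The basic operation is the substitution used in [6, 7]. We call it an *inversion*.

**Lemma 4.1.** *Let $(h,f)$ be a chart with $|\Gamma(h,f)|=n\ge1$. Let $\kappa$ be the value of $hf$ on a simple curve of this cluster. Then $\kappa\in\mathbb C$, and*

$$
(x,y)=\big(f(\kappa-hf),\ 1/f\big)
$$

*is a chart with $|\Gamma(y,x)|=n-1$. If the fibre $f=0$ has order at most $1$ and width $N$, the new chart has class $(N,k(f)/N)$, and $|\Gamma(x,y)|=N$.*

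*Proof.* The line $y=0$ is the chosen simple curve. All other curves of the new plane belong to the old chart, so $(x,y)$ is a chart. The cluster containing $y=0$ is $\Gamma(h,f)$, and (3.3) gives $|\Gamma(y,x)|=n-1$.

The cluster containing the line $f=0$ is $\Gamma(x,y)$. If that fibre has order at most $1$, case (a) therefore applies with no shift.

Finally, the old Hamiltonian $H$ is a Laurent polynomial in $y$, and $\delta x=H_y+\kappa'/y$. The derivative $H_y$ has no term in $1/y$, and $\delta x$ is a polynomial. Hence $\kappa'=0$. ∎

**Proposition 4.2.** *Let $N\ge1$, $r\ge0$ and $Nl\ge2$. A chart of class $(N,l)$ with reserve at least $r$ exists if and only if $l\in\Lambda_{N+r}$. It can then be chosen with $|\Gamma(x,y)|=N$ and $|\Gamma(y,x)|\ge r$.*

*Proof.* The charts of class $(2,1)$ are obtained from rulings of degree two with no ramified fibre, by deleting a fibre of order $1$. The quadratic table, applied to the standard charts, shows that they exist exactly for IV, V and VI. Their reserve is $\nu-2$.

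*Existence.* Let $l\ge2$, and take a chart $(h,f)$ with $k(f)=l$ and $|\Gamma(h,f)|\ge N+r$. Add a complex constant to $f$ so that the fibre $f=0$ is ordinary. An inversion gives class $(1,l)$.

Suppose we have reached class $(N',l)$ with $|\Gamma(x,y)|=N'$. By (3.3) the fibre $x=0$ is special, so by Lemma 3.2 it has order $1$ and width $N'+1$. Inverting $(h,f)=(y,x)$ gives class $(N'+1,l)$ and lowers $|\Gamma(y,x)|$ by one. After $N$ inversions in total we have the required chart.

For $l=1$, start from class $(2,1)$, normalised as in case (a). Translate $y$ so that the reserve is attained at $c=0$, and continue in the same way.

*Necessity.* Take a chart of class $(N,l)$ and reserve $r$. If $N\ge2$ and $Nl\ge3$, the ruling $y$ has pattern $(1,2)$, and its deleted fibre has order $1$. Its fibre of order $2$ contains a cluster of width $r+1$, because all other finite fibres are ordinary.

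Delete the fibre of order $2$ instead. This gives case (b), and hence, by Lemma 3.2, a chart of class $(N-1,l)$ with reserve at least $r+1$. We repeat this step as long as possible.

If $l=1$, we reach class $(2,1)$ with reserve at least $N+r-2$, so $N+r\le\nu$.

If $l\ge2$, we reach class $(1,l)$ with reserve at least $N+r-1$. Its ruling $y$ has degree $l$, a simple curve in every fibre, and a cluster of width at least $N+r$. Deleting the fibre that contains this cluster shows that $l\in\Lambda_{N+r}$. ∎

### 4.2 A recursion for the degrees

**Proposition 4.3.** *An integer $k\ge2$ belongs to $\Lambda_n$ if and only if one of the following holds, where $N\ge1$, $j\ge0$ and $Nl\ge2$:*

- *(i) $k=l(N+1+Nj)$, with $l\in\Lambda_{N+n}$;*
- *(ii) $k=l(N+(N+1)j)$, with $l\in\Lambda_N$, $N\ge n$ and $k>l$;*
- *(iii) $n=1$, $J$ is III-6 or V, and $k$ is even;*
- *(iv) $n=1$, $J$ is II or IV, and $k$ is odd or equal to $2$.*

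*Proof.* *Sufficiency.* For (i) and (ii), take the chart of class $(N,l)$ from Proposition 4.2, and put respectively

$$
(h,f)=(y,\ x+y^j),\qquad (h,f)=(x,\ y+x^j).
$$

The width is given by (3.2), and the degree by Lemma 2.3(3).

For II, III-6, IV and V, the terms $q^ip^j$ of $H_J$ with $i>j$ add up to a multiple of $q(qp+\alpha)$. The canonical substitution

$$
q=1/y,\qquad p=y(xy-\alpha)\tag{4.1}
$$

therefore leaves $H_J$ polynomial, and the line $y=0$ belongs to $\Gamma(p,q)$. Now take $(h,f)=(p,q+p^j)$. The degree of $f$ is $2+2j$ for III-6 and V. For II and IV it is $2$ when $j=0$, and $1+2j$ when $j\ge1$.

*Necessity.* Let $(h,f)$ be a chart with $k(f)=k$ and $|\Gamma(h,f)|\ge n$. By Lemma 3.1, every fibre of $f$ contains a simple curve.

If $k=2$, there is no ramified fibre, so $J$ is II, III-6, IV, V or VI. Moreover $n\le2$, and $n=2$ requires IV, V or VI. These cases are covered by (iii), by (iv), and by (ii) with $l=1$, $N=2$, $j=0$.

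Let $k\ge3$. We may assume that the deleted fibre of $f$ is special. Indeed, if it is ordinary then $n=1$, and we can delete a special fibre instead.

By (3.3), the *other* ruling $h$ has a cluster of width at least $n+1\ge2$ in its finite fibre $h=0$. This fibre is therefore special. Write $f=f_0+g(h)$, where $f_0$ is normalised as in Section 3.4 for the ruling $h$. Put $j=\deg g$, with $j=0$ if $g=0$. Case (e) and the case $m=4$ have no finite special fibre, so the following possibilities remain for $h$.

In case (a), the chart $(f_0,h)$ has some class $(N,l)$, and its reserve is at least $n$ by (3.2). Proposition 4.2 and Lemma 2.3(3) give (i).

In case (b), the chart $(h,f_0)$ has some class $(N,l)$, and $h=0$ is the fibre of order $1$. That fibre has width $N+1$, so $N\ge n$. Also $l\in\Lambda_N$ and $k=l(N+(N+1)j)$. Equality $k=l$ would mean $N=1$ and $j=0$, which would make the deleted fibre of $f$ ordinary. This gives (ii).

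In cases (c) and (d), the ruling $h$ has degree two. The fibre $h=0$ must then have order $1$, and $n=1$. In case (c) the pattern is $(1,1,2)$ or $(1,1,\bar2)$, and $k=2+2j$, which gives (iii).

In case (d) the pattern is $(1,3)$ or $(1,\bar3)$. The Hamiltonian is a cubic that is quadratic in $f_0$ and contains $f_0^2h$. Hence $k=1+2j$ for $j\ge2$, and $k\le3$ otherwise. This gives (iv). ∎

### 4.3 Solution of the recursion

In (i) and (ii) we have $l<k$. Proposition 4.3 therefore determines the sets $\Lambda_n$ by induction on $k$.

**The sets $\Lambda_n$ for $n\ge4$.** We have $1\notin\Lambda_4$, and any other element of $\Lambda_4$ would come from a smaller one. So $\Lambda_4$ is empty, and Proposition 4.2 gives $N\le3$.

**The set $\Lambda_3$.** Only (ii) with $N=3$ applies. It multiplies by the numbers $3+4j$. Hence $\Lambda_3=\mathcal P_4$ for V and VI, and $\Lambda_3$ is empty otherwise.

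**The set $\Lambda_2$.** Rule (ii) with $N=2$ multiplies by the numbers $2+3j$. Rule (ii) with $N=3$ and rule (i) with $N=1$ add exactly the multiples of the elements $l\ge2$ of $\Lambda_3$. Thus $\Lambda_2=\mathcal P_3$ for IV, and $\Lambda_2$ is empty when $\nu=0$.

For V and VI, the set $\mathcal P_{12}$ is closed under these rules, so it contains $\Lambda_2$. Conversely, let $k\in\mathcal P_{12}$ with $k>1$. If $k$ has a prime factor congruent to $3$ modulo $4$, it is a multiple of an element $l\ge2$ of $\Lambda_3$. Otherwise $3\nmid k$, and $k$ has a prime factor $\ell\equiv2\bmod3$. Then $k$ or $k/\ell$ is congruent to $2$ modulo $3$, so $k\in\mathcal P_3$. Hence $\Lambda_2=\mathcal P_{12}$.

**The set $\Lambda_1$.** For IV, V and VI we have $2\in\Lambda_2$, and (i) with $l=2$, $N=1$ gives all larger even numbers. The odd numbers $k\ge3$ come from (iv) for IV, and from (i) with $l=1$, $N=2$ for V and VI.

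For the remaining equations $\Lambda_2$ is empty. The only recursive rule is then (ii) with $N=1$, which multiplies by odd numbers. Starting from (iii) and (iv), we obtain the even numbers for III-6 and $\{k\ge2:4\nmid k\}$ for II. For I, III-7 and III-8 the set is empty.

By Proposition 4.2, class $(N,l)$ occurs exactly when $l\in\Lambda_N$ and $Nl\ge2$. This completes the proof of Theorem 1.1(1) and (2).

## 5 Systems with meromorphic solutions

### 5.1 Painlevé II

For $H_{\rm II}$, the substitution (4.1) gives

$$
H=\tfrac12y^2(xy-\alpha)^2-\tfrac z2\,y(xy-\alpha)-x.
$$

This is the Hamiltonian in one of the charts of [7]. Its corner is $x^2y^4$, so its minimal degree is six.

For $\alpha\ne0$, its Newton polygon has the two interior points $(1,1)$ and $(1,2)$. Its generic level curves nevertheless have genus one, because they are birational to those of $H_{\rm II}$. The number of interior points is only an upper bound for the genus, and here one edge polynomial is a square. This is why the selection in [1] misses such systems.

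Applying (4.1) with $q+p^j$ in place of $q$, for $j\ge1$, gives

$$
H=-p^{2j+1}+(2xy-\alpha)p^j+\tfrac12p^2-\tfrac z2\,p-x,\qquad p=y(xy-\alpha).
$$

This Hamiltonian has the corner $x^{2j+1}y^{4j+2}$, so its minimal degree is $6j+3$.

### 5.2 A septic Painlevé V system

For $H_{\rm V}$, the substitution (4.1) gives, up to a function of $z$,

$$
H=-y(xy-\alpha)(xy-\alpha-\beta)+(xy-\alpha)(xy-\alpha-\beta-\gamma)+e^z\,x(1-y).
$$

This has class $(2,1)$. Now put $x=1/Y$ and $y=1+Y(XY-\gamma)$. Up to a function of $z$, we obtain

$$
H=-Y\prod_{i=1}^3(XY-c_i)-2X^2Y^2-(e^z-c_1-c_2-c_3)XY-X,
$$

where $(c_1,c_2,c_3)=(\gamma,\ \alpha+\gamma,\ \alpha+\beta+\gamma)$.

This Hamiltonian has minimal degree seven. For generic parameters, its Newton polygon is the septic polygon of [1], with one interior point. The edge polynomial $-X(XY^2+1)^2$ has a double root. The normalisation in [1] divides by a root of the discriminant of this edge, and so excludes this case.

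### 5.3 Meromorphic solutions in every degree

We now prove Theorem 1.1(3). For I and III-7 only the standard systems are needed, and their solutions are meromorphic [14].

For II, III-6, IV and V, consider the existence arguments in Propositions 4.2 and 4.3. They start from the standard chart or from a chart of class $(2,1)$. For IV and V, the latter is given by (4.1). For V, Section 5.2 shows that its reserve is attained at the constant $c=1$.

All further steps are interchanges of coordinates, translations by complex constants, shears such as $x\mapsto x+y^j$, and inversions. By Lemma 4.1, the inversions also have constant coefficients. Thus $x,y\in\mathbb C(q,p)$, and $H$ is just $H_J$ written in the new variables. Its coefficients are polynomials in $t$, hence entire functions of $z$.

By Okamoto's theorem [2], the spaces of initial conditions form a smooth family over the $z$-plane, in which every local solution extends to a global holomorphic section. The functions $x,y$ are meromorphic on this family. They define a chart in each fibre outside a discrete set of values of $z$.

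Any local solution of (1.1) is therefore obtained by restricting $x,y$ to a global section that is not contained in their polar sets. So it is meromorphic in $\mathbb C$. ∎

## 6 Conclusion

We have determined the normal forms and all minimal degrees of polynomial Hamiltonians equivalent to a Painlevé equation. Painlevé I and III-7 admit only the minimal degrees $3$ and $4$ respectively, and III-8 admits no polynomial Hamiltonian. In particular, the quartic Hamiltonians for Painlevé I and II in [1] have minimal degree three. Each of the other five equations admits infinitely many minimal degrees.

The first values are listed below.

| Minimal degree | Painlevé equations |
|---|---|
| 3 | I, II, IV |
| 4 | III-6, III-7, V |
| 5 | IV, V, VI |
| 6 | II, III-6, IV, V, VI |
| 7 | V, VI |
| 9 | II, IV, V, VI |
| 10 | IV, V, VI |
| 12 | III-6, IV, V, VI |
| 8, 11, 13, 14 | none |

For the Painlevé equivalence problem this gives a necessary condition that can be read off the Newton polygon. If a Hamiltonian has a corner $x^ay^b$ with $2\le a\le b$, it can be equivalent to a given Painlevé equation only if that corner appears in the corresponding row of Theorem 1.1. We have not described the moduli of the equivalence classes within a fixed degree.
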